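\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb C\mathbb P^1}
\DeclareMathOperator{\GCD}{GCD}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Curves $A^{\circ d}(x)-U(y)=0$ and pullbacks of coverings]{Curves $A^{\circ d}(x)-U(y)=0$ of bounded genus and pullbacks of Galois coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pakovich's theorem describing, for a non-special rational function $A$, the rational functions $U$ such that the curves $A^{\circ d}(x)-U(y)=0$ have components of bounded genus. The proof uses only the Riemann--Hurwitz formula and the Galois theory of branched coverings. We show that among the Galois coverings of the sphere whose pullbacks by the iterates of $A$ have boundedly many branch points there is a largest one, and that it has genus zero. The same method gives a short proof of the arithmetic counterpart of the theorem.
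\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a problem solved by Pakovich in \cite{P}.

\begin{problem}\label{pr}
Given a complex rational function $A$ of degree at least two, find all rational functions $U$ such that the curves
\begin{equation}\label{curve}
A^{\circ d}(x)-U(y)=0,\qquad d\geq 1,
\end{equation}
have irreducible components whose genera are bounded independently of $d$.
\end{problem}

The problem has an arithmetic origin. Suppose that $A$ and $U$ are defined over a number field $k$, and that the $A$-orbit of a point of $\PP^1(k)$ contains infinitely many points of $U(\PP^1(k))$. Then each curve \eqref{curve} has a component of genus at most one, by the Faltings theorem. Cahn, Jones, and Spear \cite{CJS} studied the case $U=z^n$ for this reason. More recently, the solution of Problem \ref{pr} was used in \cite{Porb} to prove that two rational functions of degree at least two having orbits with infinite intersection have a common iterate.

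To state the solution, we recall the terminology of \cite{P}. An \emph{orbifold} is given by a function $\nu:\CP\to\N$ that equals one outside a finite set. This set is not allowed to consist of a single point, or of two points at which the values of $\nu$ differ. A rational function $A$ of degree at least two is a \emph{Latt\`es map} if for some orbifold
\begin{equation}\label{lat}
\nu(A(p))=\nu(p)\deg_pA,\qquad p\in\CP.
\end{equation}
It is a \emph{generalized Latt\`es map} if for some orbifold with $\nu\not\equiv1$
\begin{equation}\label{glat}
\nu(A(p))=\nu(p)\GCD\bigl(\deg_pA,\nu(A(p))\bigr),\qquad p\in\CP.
\end{equation}
Latt\`es maps and the conjugates of $z^{\pm m}$ and $\pm T_m$, where $T_m(\cos t)=\cos mt$, are called \emph{special}. A rational function $U$ is a \emph{compositional left factor} of $f$ if $f=U\circ V$ for some rational function $V$. Finally, $g_d=g_d(A,U)$ is the least genus of an irreducible component of \eqref{curve}.

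Our purpose is to give a simple proof of the main theorem of \cite{P}.

\begin{theorem}[Pakovich]\label{t1}
Let $A$ be a non-special rational function with $\deg A\geq2$. Then there are a rational Galois covering $X_A$ and a rational function $B$ that make the diagram
\[
\begin{CD}
\CP @>B>> \CP\\
@VV X_A V @VV X_A V\\
\CP @>A>> \CP
\end{CD}
\]
commutative and have the following property. For any rational function $U$ with $\deg U\geq 2$, the sequence $g_d$, $d\geq 1$, is bounded if and only if $U$ is a compositional left factor of $A^{\circ l}\circ X_A$ for some $l\geq0$. If $A$ is not a generalized Latt\`es map, then one can take $X_A=z$, so that the condition says that $U$ is a compositional left factor of $A^{\circ l}$ for some $l\geq1$.
\end{theorem}

The proof in \cite{P}, which is the only earlier one we know, begins with $U$. A lower bound for the genus, together with the uniformization and classification of orbifolds of non-negative Euler characteristic, shows that a tower of components of bounded genus is preperiodic. This gives a semiconjugacy for an iterate of $A$. The dependence of this semiconjugacy on $U$ is then removed by means of a main result of another paper, the existence of a maximal orbifold satisfying \eqref{glat} and its invariance under iteration \cite[Theorem 1.2]{Plat}.

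We use none of these results. Instead of invariant or periodic objects, we consider all Galois coverings whose pullbacks by the iterates of $A$ have boundedly many branch points. This class is obviously closed under pullbacks and composita. Hence the Riemann--Hurwitz formula can be applied to the supremum of the ramification over the whole class. It shows that, unless $A$ is special, all members of the class have genus zero and bounded degree. The class therefore has a largest member, and the pullbacks of this member decrease to $X_A$.

The same method proves the arithmetic theorem of \cite{P}, whose first part was conjectured in \cite{CJS}. Here a single integer counts as an arithmetic progression.

\begin{theorem}[Pakovich; the first part also Hyde and Zieve]\label{t2}
Let $A$ and $U$ be rational functions of degree at least two over a number field $k$, and let $x_0\in\PP^1(k)$. Then
\[
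I=\{n\geq0: A^{\circ n}(x_0)\in U(\PP^1(k))\}
\]
is a finite union of arithmetic progressions. If $A$ is not a generalized Latt\`es map and $x_0$ is not preperiodic, then either $I$ or its complement is finite.
\end{theorem}

The hypothesis on $x_0$ in the last sentence is not stated in \cite{P}, but it is necessary (see Subsection \ref{ex}).

Several ingredients of our argument come from earlier work, although we prove them anew. The pullback of orbifolds and its relation to fiber products are taken from \cite{Psemi}. The principle that bounded genus forces non-negative Euler characteristic is from \cite{Pcur} and \cite{P}. The passage to a level at which the factorization of \eqref{curve} stabilizes is also used in \cite{P}. After \cite{P}, the closest work is the proof of the conjecture from \cite{CJS} by Hyde and Zieve \cite[Chapter 5]{H}. To the best of our knowledge, the idea of estimating the ramification of all iterated pullbacks of one covering at once, which confines their branch points to a set of four points, is theirs. Proposition \ref{top} is an estimate of this kind for all coverings simultaneously. Finally, regarding $A$ as an automorphism of a field is customary in difference algebra; see \cite{M} for ramification arguments in that setting.

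Section 2 contains the estimate for the ramification. In Section 3 we construct $X_A$ and prove Theorem \ref{t1}. Section 4, which is not needed for Theorem \ref{t1}, contains the proof of Theorem \ref{t2} and an example. Throughout, $A$ is a rational function of degree $m\geq 2$.

\section{Ramification functions and special maps}

\subsection{Ramification functions}
By a \emph{ramification function} we mean any function $\nu:\CP\to\N\cup\{\infty\}$ for which the set $c(\nu)=\{p:\nu(p)>1\}$ is finite. We call $\nu$ \emph{finite} if it omits the value $\infty$. With the convention $1/\infty=0$, we set
\[
\chi(\nu)=2-\sum_{p\in\CP}\Bigl(1-\frac1{\nu(p)}\Bigr).
\]
The next two lemmas are well known (see \cite[Proposition 3.2]{Psemi} and \cite[Section 9]{DH}).

\begin{lemma}\label{rh}
Let $f$ be a non-constant rational function, and let $\nu_1,\nu_2$ be ramification functions such that $\nu_2(f(p))\leq\nu_1(p)\deg_pf$ for all $p$. Then
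\[
\chi(\nu_1)\leq\chi(\nu_2)\deg f,
\]
with equality if and only if $\nu_2(f(p))=\nu_1(p)\deg_pf$ for all $p$.
\end{lemma}

\begin{proof}
The local degrees in each fiber of $f$ add up to $\deg f$, and $\sum_p(\deg_pf-1)=2\deg f-2$. Therefore,
\[
\chi(\nu_2)\deg f-\chi(\nu_1)=\sum_p\Bigl(\frac{\deg_pf}{\nu_2(f(p))}-\frac1{\nu_1(p)}\Bigr).
\]
By assumption, all terms on the right are non-negative.
\end{proof}

\begin{lemma}\label{spec}
If \eqref{lat} holds for some ramification function $\nu$, then $A$ is special.
\end{lemma}

\begin{proof}
By Lemma \ref{rh}, $\chi(\nu)=0$. Hence the set $E=\nu^{-1}(\infty)$ has at most two points, and $A^{-1}(E)=E$ by \eqref{lat}. If $E$ is empty, then $|c(\nu)|\geq3$, so $\nu$ is an orbifold and $A$ is a Latt\`es map. If $|E|=2$, then after a conjugation $E=\{0,\infty\}$, and $A=az^{\pm m}$ is conjugate to $z^{\pm m}$.

If $|E|=1$, then $\chi(\nu)=0$ implies that after a conjugation $c(\nu)=\{\infty,1,-1\}$, with $\nu(\infty)=\infty$ and $\nu(\pm1)=2$. By \eqref{lat}, $A$ is a polynomial, $\pm1$ are simple roots of $A^2-1$, and its other $m-1$ roots are double. These are then all the roots of $A'$, so
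\[
(z^2-1)A'^2=m^2(A^2-1).
\]
Thus $u(t)=A(\cos t)$ satisfies $u'^2=m^2(1-u^2)$, and hence $u''=-m^2u$. Since $u(0)=\pm1$ and $u'(0)=0$, we obtain $A=\pm T_m$.
\end{proof}

\subsection{Admissible ramification functions}
The \emph{pullback} of a finite ramification function $\nu$ by a non-constant rational function $f$ is
\[
(f^*\nu)(p)=\frac{\nu(f(p))}{\GCD(\deg_pf,\nu(f(p)))}.
\]
In this notation, \eqref{glat} reads $A^*\nu=\nu$. The number $(f^*\nu)(p)$ divides an integer $j$ if and only if $\nu(f(p))$ divides $j\deg_pf$. It follows that $(f\circ h)^*\nu=h^*(f^*\nu)$, and that $f^*$ commutes with pointwise least common multiples.

We call a finite ramification function $\nu$ \emph{admissible} if the cardinalities of the sets $c((A^{\circ d})^*\nu)$, $d\geq0$, are bounded. The class of admissible functions contains $\nu\equiv1$, and it is closed under $A^*$ and under least common multiples. Set
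\[
N(p)=\sup\{\nu(p):\nu\text{ is admissible}\}\in\N\cup\{\infty\}.
\]

\begin{proposition}\label{top}
The function $N$ is a ramification function, with $|c(N)|\leq4$ and $\chi(N)\geq0$. If $A$ is not special, then $\chi(N)>0$.
\end{proposition}

\begin{proof}
Let $\nu$ be admissible, and set $\nu_d=(A^{\circ d})^*\nu$. By Lemma \ref{rh},
\[
2-|c(\nu_d)|\leq\chi(\nu_d)\leq m^d\chi(\nu),\qquad d\geq 0.
\]
Since the left side is bounded, $\chi(\nu)\geq0$.

Let $S\subset\CP$ be a finite set. Taking least common multiples, we find a sequence of admissible functions that converges to $N$ at every point of $S$. Therefore,
\[
\sum_{p\in S}\Bigl(1-\frac1{N(p)}\Bigr)\leq2.
\]
As $S$ is arbitrary and each non-zero term is at least $1/2$, we obtain $|c(N)|\leq4$ and $\chi(N)\geq0$.

Finally, if $\nu$ is admissible, then so is $A^*\nu$, whence
\[
\nu(A(p))\leq(A^*\nu)(p)\deg_pA\leq N(p)\deg_pA.
\]
Taking the supremum over $\nu$ gives
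\begin{equation}\label{sub}
N(A(p))\leq N(p)\deg_pA,\qquad p\in\CP.
\end{equation}
If $\chi(N)=0$, then by Lemma \ref{rh} equality holds in \eqref{sub} for all $p$, and $A$ is special by Lemma \ref{spec}.
\end{proof}

\section{Curves $A^{\circ d}(x)-U(y)=0$ with components of bounded genus}

\subsection{Pullbacks of Galois coverings}
Let $K=\C(z)$, and let $\Omega$ be an algebraic closure of $K$. All extensions of $K$ are taken inside $\Omega$. A finite extension $L/K$ is the function field of a branched covering of $\CP$, so we can speak of its genus $g(L)$ and of its branch points. Recall that the set of branch points of a compositum is the union of the sets of branch points of the factors. In particular, an extension and its Galois closure have the same branch points.

If $L/K$ is a finite Galois extension, then the covering has the same local degree $\nu_L(p)$ at all points over $p$, and the Riemann--Hurwitz formula takes the form
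\begin{equation}\label{gal}
2-2g(L)=[L:K]\,\chi(\nu_L).
\end{equation}

Extend the embedding $f(z)\mapsto f(A(z))$ of $K$ into itself to an embedding $\alpha:\Omega\to\Omega$. Since $\Omega$ is algebraic over the algebraically closed field $\alpha(\Omega)$, the map $\alpha$ is an automorphism. It fixes $\C$ pointwise, and $\alpha^d(z)=A^{\circ d}(z)$. For a finite Galois extension $L/K$, we define its \emph{pullbacks} as the composita
\[
L_d=K\cdot\alpha^d(L),\qquad d\geq0.
\]
The operation $L\mapsto L_d$ preserves inclusions and composita, and $(L_d)_e=L_{d+e}$.

If $L$ is the splitting field of a separable polynomial $F(z,Y)\in K[Y]$, then $L_d$ is the splitting field of $\alpha^dF=F(A^{\circ d}(z),Y)$. Thus $L_d/K$ is a finite Galois extension. Moreover,
\begin{equation}\label{abh}
\nu_{L_d}=(A^{\circ d})^*\nu_L,
\end{equation}
which is a form of Abhyankar's lemma. Indeed, $\nu_L(q)$ is the order of the permutation $\sigma_q$ of the roots of $F$ produced by a small loop around $q$. The map $A^{\circ d}$ takes a small loop around $p$ to a loop winding $j=\deg_pA^{\circ d}$ times around $q=A^{\circ d}(p)$. Hence $\nu_{L_d}(p)$ is the order of $\sigma_q^{\,j}$, which equals $\nu_L(q)/\GCD(j,\nu_L(q))$.

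We call a finite Galois extension $L/K$ \emph{admissible} if $\nu_L$ is admissible. By \eqref{abh}, this means that the number of branch points of $L_d$ is bounded. Consequently, the class of admissible extensions contains $K$ and is closed under pullbacks and composita.

\begin{proposition}\label{max}
If $A$ is not special, then there is a finite Galois extension $\Lambda/K$ of genus zero such that $\Lambda_1=\Lambda$, and $L_d\subseteq\Lambda$ for every admissible $L$ and all large $d$. If $A$ is not a generalized Latt\`es map, then $\Lambda=K$.
\end{proposition}

\begin{proof}
If $L$ is admissible, then $\nu_L\leq N$. So \eqref{gal} and Proposition \ref{top} give
\[
2-2g(L)\geq[L:K]\,\chi(N)>0.
\]
Hence $g(L)=0$ and $[L:K]\leq2/\chi(N)$. Let $M$ be an admissible extension of the largest degree. Since composita of admissible extensions are admissible, $M$ contains every admissible extension. In particular, $M\supseteq M_1$, and therefore
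\[
M\supseteq M_1\supseteq M_2\supseteq\dots\supseteq K.
\]
This chain stabilizes at some field $\Lambda$. The field $\Lambda$ is admissible, hence of genus zero, and $\Lambda_1=\Lambda$. If $L$ is admissible, then $L_d\subseteq M_d=\Lambda$ for all large $d$.

Suppose that $\Lambda\neq K$. A connected covering of the sphere of degree $n\geq2$ either has at least three branch points or is equivalent to $z^n$. Thus $\nu_\Lambda$ is an orbifold and $\nu_\Lambda\not\equiv1$. Since $A^*\nu_\Lambda=\nu_\Lambda$ by \eqref{abh}, the function $A$ is a generalized Latt\`es map.
\end{proof}

The next lemma, in which $A$ may be special, connects admissibility with the genus.

\begin{lemma}\label{link}
Let $y\in\Omega$ be such that the genera of the fields $K(\alpha^dy)$, $d\geq0$, are bounded. Choose $l\geq 0$ for which the degree $n=[K(\alpha^ly):K]$ is minimal. Then the Galois closure $L$ of $K(\alpha^ly)/K$ is admissible.
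\end{lemma}

\begin{proof}
Let $F$ be the minimal polynomial of $\alpha^ly$ over $K$. The polynomial $\alpha^dF\in K[Y]$ has degree $n$ and vanishes at $\alpha^{l+d}y$, so it is irreducible by the choice of $l$. Hence its splitting field $L_d$ is the Galois closure of $K(\alpha^{l+d}y)/K$, and the two extensions have the same branch points. By the Riemann--Hurwitz formula, the number of these points is at most $2g(K(\alpha^{l+d}y))-2+2n$, which is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
The field $\Lambda$ of Proposition \ref{max} has genus zero, so $\Lambda=\C(t)$ for some $t$. Since $\Lambda$ contains $z$ and $\alpha(\Lambda)\subseteq\Lambda$, there are rational functions $X_A$ and $B$ such that
\[
z=X_A(t),\qquad\alpha(t)=B(t).
\]
The covering $X_A$ is Galois because $\Lambda/K$ is Galois. Applying $\alpha$ to the first equality, we obtain $A\circ X_A=X_A\circ B$. If $A$ is not a generalized Latt\`es map, then $\Lambda=K$, and we take $t=z$, so that $X_A$ is the identity.

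Let $y_1,\dots,y_r\in\Omega$ be the solutions of $U(y)=z$. Then $\alpha^dy_1,\dots,\alpha^dy_r$ are the solutions of $U(y)=A^{\circ d}(z)$. Hence the function fields of the components of \eqref{curve} are the fields $K(\alpha^dy_i)$, and
\[
g_d=\min_i\, g(K(\alpha^dy_i)).
\]
Since $\alpha$ embeds $K(\alpha^dy_i)$ into $K(\alpha^{d+1}y_i)$ over $\C$, each of the $r$ sequences $g(K(\alpha^dy_i))$, $d\geq 0$, is non-decreasing.

Suppose that the sequence $g_d$ is bounded. Then one of these $r$ sequences is bounded. For the corresponding $i$, Lemma \ref{link} shows that some $\alpha^dy_i$ lies in an admissible extension. By Proposition \ref{max}, it follows that $\alpha^ly_i\in\Lambda$ for all large $l$. Writing $\alpha^ly_i=V(t)$, we obtain
\[
U(V(t))=A^{\circ l}(z)=A^{\circ l}(X_A(t)),
\]
so $U$ is a compositional left factor of $A^{\circ l}\circ X_A$.

Conversely, suppose that $U\circ V=A^{\circ l}\circ X_A$. Then $V(t)=\alpha^ly_i$ for some $i$, and hence $K(\alpha^dy_i)\subseteq\Lambda$ for all $d\geq l$. Thus $g_d=0$ for $d\geq l$, and by monotonicity for all $d$.

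Finally, if $X_A$ is the identity, then $l=0$ is impossible, since $\deg U\geq2$. \qed

\begin{remark}
The same proof gives the version of the theorem for a holomorphic map $U:R\to\CP$ from any compact Riemann surface \cite[Theorem 3.4]{P}. One regards the function field of $R$ as an extension of $K$ via $z=U$, and takes for $y_1,\dots,y_r$ the conjugates of a primitive element. The fields $K(\alpha^dy_i)$ are then the function fields of the components of the fiber product of $A^{\circ d}$ and $U$. Some $\alpha^ly_i$ lies in $\Lambda$ exactly when $U\circ V=A^{\circ l}\circ X_A$ for a holomorphic map $V:\CP\to R$.
\end{remark}

\begin{remark}
For non-special $A$, the existence of the maximal orbifold now follows as a corollary. Let $\nu$ be an orbifold such that $(A^{\circ l})^*\nu=\nu$ for some $l\geq1$. Then $\nu$ is admissible, so $\chi(\nu)\geq\chi(N)>0$. By the classical description of spherical orbifolds, $\nu=\nu_L$ for a finite Galois extension $L/K$. For a large multiple $d$ of $l$ we have $L_d\subseteq\Lambda$, so $\nu=\nu_{L_d}$ divides $\nu_\Lambda$ pointwise. Thus $\nu_\Lambda$ is the maximal orbifold of \cite{Plat} for $A$ and for all its iterates. The map $X_A$ is its universal covering, so it is the same covering as in \cite{P}.
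\end{remark}

\section{Orbits and value sets over number fields}

\subsection{Proof of Theorem \ref{t2}}
We use the Faltings theorem \cite{F}: a geometrically irreducible curve over a number field $k$ with infinitely many $k$-points has genus at most one.

Embed $k$ in $\C$, keep the notation $K,\alpha,y_i$ of Section 3, and set $x_n=A^{\circ n}(x_0)$. If $x_0$ is preperiodic, then $I$ is eventually periodic. So assume that the points $x_n$ are distinct. Then any given finite set contains $x_n$ for only finitely many $n$, and any given identity in $k(z)[Y]$ can be specialized at $z=x_n$ for all large $n$.

Since $\alpha$ maps $k(z)$ into itself, the degrees of the elements $\alpha^dy_i$ over $k(z)$ do not increase with $d$. Choose $l$ such that they are all constant for $d\geq l$, and consider the minimal polynomials $F(z,Y)$ of the elements $\alpha^ly_i$ over $k(z)$. They are the irreducible factors of the numerator of $U(Y)-A^{\circ l}(z)$, and all the polynomials $\alpha^dF$ are irreducible over $k(z)$. For large $n$, we have $n+l\in I$ if and only if $n$ belongs to one of the sets
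\[
I_F=\{n: F(x_n,Y)\text{ is defined and has a root in }k\}.
\]
It therefore suffices to prove the assertions of the theorem for each infinite set $I_F$. Fix such an $F$, and let $y\in\Omega$ be a root of $F$.

For every $d\geq 0$, the curve $F(A^{\circ d}(x),Y)=0$ is irreducible over $k$ and has a $k$-point with $x=x_{n-d}$ for each large $n\in I_F$. Its geometric components are conjugate over $k$, so each of them contains all these points. Hence there is only one component. Thus $K(\alpha^dy)$ has degree $\deg F$ over $K$, and its genus is at most one by the Faltings theorem. By Lemma \ref{link}, the Galois closure $L$ of $K(y)/K$ is admissible.

Suppose first that $A$ is not a generalized Latt\`es map. Then $A$ is not special. Indeed, \eqref{lat} implies \eqref{glat}, the map $z^{\pm m}$ satisfies \eqref{glat} with $\nu(0)=\nu(\infty)=m+1$, and $\pm T_m$ satisfies it with $\nu(\pm1)=2$. By Proposition \ref{max}, $\alpha^dy\in K$ for large $d$. Hence $\deg F=1$, and $I_F$ contains all large integers.

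Now let $A$ be arbitrary. The extensions $K(\alpha^dy)\subseteq L_d$ of $K$ have the same degree and are unramified outside the finite set $c(N)$. There are only finitely many such extensions, because the fundamental group of $\CP\setminus c(N)$ is finitely generated. So $\alpha^ey\in K(\alpha^jy)$ for some $e>j$, and then $\alpha^ey\in k'(z,\alpha^jy)$ for some finitely generated field $k'$ with $k\subseteq k'\subset\C$. The finitely generated field
\[
k'(z,y,\alpha y,\dots,\alpha^{e-1}y)
\]
is therefore mapped into itself by $\alpha$, and contains all the elements $\alpha^dy$. These elements are algebraic over $k(z)$, and a subfield of a finitely generated field is finitely generated. Hence they generate a finite extension of $k(z)$. Such an extension has only finitely many intermediate fields, so
\[
k(z,\alpha^dy)=k(z,\alpha^{d+s}y)
\]
for some $d\geq0$ and $s\geq1$.

Write $\alpha^{d+s}y=H(z,\alpha^dy)$ with $H\in k(z)[Y]$. Then $F(A^{\circ d}(z),Y)$ divides $F(A^{\circ(d+s)}(z),H(z,Y))$ in $k(z)[Y]$. Consequently, if $n$ is large and $b\in k$ is a root of $F(x_{n+d},Y)$, then $H(x_n,b)\in k$ is a root of $F(x_{n+d+s},Y)$. Thus, for large $n$, the inclusion $n\in I_F$ implies $n+s\in I_F$. It follows that $I_F$ is a finite union of arithmetic progressions. \qed

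\subsection{Example}\label{ex}
Let $A=z^2-1$. A point outside $\{0,-1,\infty\}$ has $2^d$ simple preimages under $A^{\circ d}$, so $N=1$ at such points. Inequality \eqref{sub} at $p=1$ and $p=0$ gives $N(0)=1$ and $N(-1)\leq2$. Every finite $\nu$ with $c(\nu)=\{-1,\infty\}$ and $\nu(-1)=2$ is admissible, so $N(-1)=2$ and $N(\infty)=\infty$. The largest admissible extension is therefore $M=K(\sqrt{z+1})$, while $\Lambda=M_1=K$. In particular, the chain in the proof of Proposition \ref{max} need not be constant.

If $A^*\nu=\nu$, then $\nu\leq N$. Hence $\nu(0)=1$, and $A(-1)=0$ gives $\nu(-1)=1$. Thus $c(\nu)\subseteq\{\infty\}$, and $A$ is not a generalized Latt\`es map. Nevertheless, for $k=\Q$, $U=z^2$, and $x_0=0$, the orbit is $0,-1,0,-1,\dots$, and $I$ consists of the even numbers. So preperiodic points must be excluded from the second part of Theorem \ref{t2}.

\end{document}
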